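\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Span}[1]{\mathrm{span}\{#1\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ima}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Necessary and Sufficient Conditions for the Flatness of a Rigid Body with Two Control Torques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all rigid bodies with two body-fixed control torques which are flat or linearizable by dynamic feedback, without any restriction on the order of the flat output or on the feedback. In particular, the satellite with torques about two principal axes is flat only in the known case of a planar body, which settles a question recorded by Martin, Murray and Rouchon.
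\end{abstract}

\noindent\textbf{Keywords:} Flatness, Dynamic feedback linearization, Rigid body, Underactuated satellite

\section{Introduction}
A control system $\dot x=f(x,u)$ with $m$ inputs is flat if its trajectories correspond, locally and one-to-one, to arbitrary curves $y(t)$ in $\R^m$, through formulas
\begin{align*}
y=\varphi(x,u,\dot u,\ldots,u^{(q)})\,,\qquad (x,u)=F(y,\dot y,\ldots,y^{(r)})
\end{align*}
which involve no integration. The notion and its use for motion planning and tracking are due to \citet{FLMR95,FLMR99}. Flatness can be proven by exhibiting a flat output $y$. Disproving it is harder, since no bound on $q$ is known.

The available finite tests restrict either the flat output or the linearizing feedback. They cover static feedback \citep{JR80}, one-fold prolongations \citep{NR17}, endogenous feedback of dimension at most two for two-input systems \citep{GKS21}, pure prolongations \citep{Levine23}, $(x,u)$-flat outputs of control-affine systems with four states \citep{Pomet97}, and flat outputs of mechanical systems which depend on the configuration only \citep{RM98}. A system which fails such a test may still be flat, see e.g.\ \citet{GKS22}. The standard obstruction which applies to all orders is the ruled manifold criterion of \citet{Sluis93} and \citet{Rouchon94}. For a class of systems which pass this criterion, \citet{AP07} obtained lower bounds on the order of a parameterization.

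A prominent system which passes the criterion is the satellite with two control torques, a benchmark of nonlinear control since \citet{Crouch84} and \citet{BI91}. If the torques act about two principal axes, it reads
\begin{align}\label{eq:satellite}
\dot R=R\hat\omega\,,\qquad \dot\omega_1=u^1\,,\qquad\dot\omega_2=u^2\,,\qquad\dot\omega_3=a\,\omega_1\omega_2
\end{align}
after a static feedback. Here $R\in\SO$ is the attitude, and $a=(J_1-J_2)/J_3\in[-1,1]$ is formed from the principal moments of inertia. The catalogue of flat systems by \citet{MMR97,MMR03} contains this model. It is shown there that \eqref{eq:satellite} is flat for $a=\pm1$ and, following \citet{Rouchon92}, that it becomes flat after a change of the time scale for every $a\neq0$. Whether it is flat for $0<|a|<1$, i.e.\ for almost every body, is left open. To our knowledge, the question has remained open since.

We show that the answer is negative, and we solve the problem for all inertia tensors and all pairs of torque directions. Exactly two families are flat. The first consists of planar bodies and extends the case $a=\pm1$. The second consists of the asymmetric bodies whose torques span one of two special planes, which are known from the work of \citet{Hess90} on the heavy top. No other body can be linearized by any dynamic feedback, whether or not it is endogenous or time-invariant. Apart from two boundary cases, the negative result persists in the presence of gravity, damping and internal rotors.

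Our starting point is the idea behind the test of \citet{GKS21}. A quadratic condition leaves at most two directions in which a two-input system can be reduced, and each of the two branches is followed separately. In that test the branches are finite because of the assumed bound on the dimension of the feedback. We follow them without such a bound, by comparing highest derivatives in the manner of \citet{Hilbert12}, \citet{Rouchon94} and \citet{AP07}. On both branches the comparison leads to a linear differential equation which does not depend on the order of the parameterization. Its solutions would have to satisfy an algebraic relation, and analytic continuation rules this out. Monodromy is a classical obstruction in Hamiltonian mechanics \citep{Ziglin82}, but only an elementary form of it is needed here.

Sections \ref{se:notation} and \ref{se:preliminaries} contain the notation and the model. In Section \ref{se:directions} we derive the two branches. The results are stated in Section \ref{se:main}, illustrated in Section \ref{se:examples}, and proven in Sections \ref{se:proofObstruction} and \ref{se:proofMain}.

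\section{Notation}\label{se:notation}
For $\omega\in\R^3$, the matrix $\hat\omega$ is defined by $\hat\omega v=\omega\times v$. The standard basis is $e_1,e_2,e_3$, and $E(\theta)=\exp(\theta\hat e_3)$ is the rotation about $e_3$. The angular velocity of a curve $R$ in $\SO$ is the vector $\omega$ with $\dot R=R\hat\omega$. If $R=R_0E(\theta)$ and $R_0$ has the angular velocity $\Omega$, then
\begin{align}\label{eq:kinematics}
\omega_1+\I\omega_2=\E^{-\I\theta}(\Omega_1+\I\Omega_2)\,,\qquad\omega_3=\dot\theta+\Omega_3\,.
\end{align}

We consider smooth functions of $t$ and of finitely many variables $y^j_q$, $j=1,\ldots,m$, $q\geq0$, where $y^j_q$ stands for the $q$-th time derivative of $y^j$. We write $y_q=(y^1_q,\ldots,y^m_q)$. On such functions, a dot denotes the total derivative $\partial_t+\sum_{j,q}y^j_{q+1}\partial_{y^j_q}$. A function has \emph{order at most $q$} if it depends on $t,y_0,\ldots,y_q$ only. Order at most $-1$ means that it depends on $t$ only. If $g$ has order at most $q\geq0$, then
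\begin{align}\label{eq:order}
\dot g\ \text{ is affine in }y_{q+1}\,,\qquad \partial_{y^j_{q+1}}\dot g=\partial_{y^j_q}g\,.
\end{align}
In particular, $\dot g=0$ implies that $g$ is constant. By $\D_q$ we denote the exterior derivative with respect to the variables $y_q$ alone. All considerations are local. Domains are open boxes, and we shrink them whenever convenient.

\section{Preliminaries}\label{se:preliminaries}
We use flatness in its usual local sense. It requires differentially independent functions $y$ of $x$, $u$ and derivatives of $u$, such that $x$ and $u$ are functions of $y$ and its derivatives. Explicit dependence on $t$ is allowed. If $r_j$ is the highest derivative of $y^j$ needed for this, then $d=\sum_jr_j-\dim(x)$ is called the difference of the flat output. The system can then be linearized by an endogenous dynamic feedback of dimension $d$, see \citet{FLMR99} and \citet[Section 3]{GKS21}.

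More generally, we call a system \emph{linearizable by dynamic feedback} if there is a compensator $\dot z=g(t,x,z,v)$, $u=\bar u(t,x,z,v)$ such that a local, possibly time-dependent change of the coordinates $(x,z)$ puts the closed loop into Brunovsk\'y form. No regularity of the compensator is required. Both properties imply the following one.

\begin{definition}\label{def:param}
A \emph{parameterization} of a control system is a smooth map $x=F(t,y_0,\ldots,y_q)$, with any $q$ and any number $m$ of components of $y$, such that
\begin{enumerate}[label=(\alph*)]
\item every smooth curve $y(t)$ whose jets lie in the domain of $F$ is mapped to a state trajectory of the system, and
\item for each fixed $t$, the map $F$ is a submersion into the state manifold.
\end{enumerate}
\end{definition}

Indeed, for a flat output, the composition of $F$ with $(x,u,\dot u,\ldots)\mapsto(y_0,\ldots,y_q)$ is the projection onto $x$, so $F$ is a submersion. For a linearizing feedback, the Brunovsk\'y coordinates are derivatives of arbitrary functions $y^j$, and $F$ is the $x$-component of the inverse change of coordinates. Since every jet is the jet of a curve, a parameterization satisfies the system equations identically in the variables $t,y^j_q$.

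The rigid body with two control torques is the system
\begin{align}\label{eq:body}
\dot R=R\hat\omega\,,\qquad J\dot\omega=J\omega\times\omega+b_1u^1+b_2u^2
\end{align}
with the state $(R,\omega)\in\SO\times\R^3$. The vectors $b_1,b_2$ are constant and linearly independent. The inertia tensor $J$ is symmetric and positive definite. As for every mass distribution, its largest eigenvalue satisfies
\begin{align}\label{eq:triangle}
J_{\max}\leq\tfrac12\tr J\,.
\end{align}
Equality holds exactly for planar bodies, and the eigenvector belonging to $J_{\max}$ is then the normal of the body. We also consider the system
\begin{align}\label{eq:bodyExt}
\dot R=R\hat\omega\,,\qquad J\dot\omega=J\omega\times\omega+A\omega+\tau(t,R)+b_1u^1+b_2u^2\,,
\end{align}
where $A$ is any constant matrix, and $\tau$ is polynomial in the entries of $R$ with coefficients which are smooth in $t$. Both forms are preserved by a constant rotation of the body frame.

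Let $T=\Span{b_1,b_2}$ be the torque plane and $c$ a unit normal of $T$. Denote by $1/I_1$ and $1/I_2$ the eigenvalues of the quadratic form $v\cdot J^{-1}v$ restricted to $T$, and set
\begin{align}\label{eq:alpha}
I_3=\tr J-I_1-I_2\,,\qquad\alpha=\frac{|I_1-I_2|}{I_3}\,.
\end{align}
If $T$ is spanned by two principal axes, then $I_1,I_2,I_3$ are the principal moments. The inputs change $\dot\omega$ within the plane $P=J^{-1}T$, which has the unit normal $\nu=Jc/|Jc|$. Therefore, the only restriction which \eqref{eq:body} imposes on $\dot\omega$ is
\begin{align}\label{eq:unactuated}
\nu\cdot\dot\omega=Q(\omega)\,,\qquad Q(\omega)=\nu\cdot J^{-1}(J\omega\times\omega)\,.
\end{align}
For \eqref{eq:bodyExt}, the term $\nu\cdot J^{-1}(A\omega+\tau)$ is added to the right-hand side.

\begin{lemma}\label{lem:algebra}
We have $I_3>0$ and $0\leq\alpha\leq1$. In an orthonormal basis of $P$, the restriction of the quadratic form $Q$ to $P$ has the determinant $-\alpha^2/4$. Moreover:
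\begin{enumerate}[label=(\alph*)]
\item $\alpha=1$ holds if and only if the body is planar and $T$ contains its normal. In a suitable body frame, we then have $P=\Span{e_1,e_3}$, and \eqref{eq:unactuated} reads $\dot\omega_2=-\omega_1\omega_3$.
\item If $\alpha=0$, then in a suitable body frame we have $P=\Span{e_1,e_3}$, and \eqref{eq:unactuated} reads $\dot\omega_2=k\omega_2\omega_3$. The constant $k$ vanishes if and only if $c$ is an eigenvector of $J$.
\end{enumerate}
\end{lemma}
The proof is given in Appendix \ref{ap:lemmas}.

\section{Admissible Directions}\label{se:directions}
The test of \citet{GKS21} splits off integrators at the inputs until the inputs enter nonlinearly. It then selects a direction in the input space from a homogeneous quadratic condition, which has at most two independent solutions (Lemma 5.3 therein). For the rigid body, splitting off the two actuated velocities leaves a system with the state $(R,\nu\cdot\omega)$, and the quadratic condition becomes
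\begin{align}\label{eq:quadratic}
Q(\xi)=0\,,\qquad\xi\in P\,.
\end{align}
By Lemma \ref{lem:algebra}, for $\alpha>0$ it has exactly two real lines of solutions. They are the two rulings of the velocity set, which explains why the ruled manifold criterion is inconclusive. The next lemma states that every parameterization, whatever its order, follows one of these two lines.

\begin{lemma}\label{lem:branch}
Let $\alpha>0$, and let a parameterization of \eqref{eq:bodyExt} be given. After shrinking its domain and rotating the body frame, the following holds for some integer $r\geq0$.
\begin{enumerate}[label=(\alph*)]
\item The unactuated equation reads
\begin{align}\label{eq:normalForm}
\dot\omega_2=\omega_3N+S\,,\qquad N=a\omega_1+k\omega_2+l\,,\qquad S=S_2(\omega_1,\omega_2)+S_1(\omega_1,\omega_2)+S_0(t,R)\,.
\end{align}
Here $a,k,l$ are real constants with $|a|=\alpha$. The terms $S_2$ and $S_1$ are a quadratic and a linear form with constant coefficients, and $S_0$ is polynomial in the entries of $R$.
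\item We have $R=R_0E(\theta)$, where $R_0$ has order at most $r-1$. The functions $\theta,\omega_1,\omega_2$ have order at most $r$, and $\D_r\theta$ vanishes nowhere.
\end{enumerate}
\end{lemma}
This lemma is also proven in Appendix \ref{ap:lemmas}. The two branches have the same form \eqref{eq:normalForm}, though with different constants, so we can treat them together.

\section{Main Results}\label{se:main}
The first theorem is the classification for the system \eqref{eq:body}.

\begin{theorem}\label{thm:main}
For the rigid body \eqref{eq:body}, the following statements are equivalent:
\begin{enumerate}[label=\textbf{\arabic*.},ref=\arabic*]
\item It admits a parameterization.\label{it:param}
\item It is linearizable by dynamic feedback near some point.\label{it:dfl}
\item It is flat near some point.\label{it:flat}
\item Near generic points, it has a flat output which depends on the state only and has a difference of $d\leq2$.\label{it:d2}
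\item One of the following two conditions holds:\label{it:cond}
\begin{enumerate}[label=\Alph*.]
\item $\alpha=1$, i.e.\ the body is planar and the torque plane contains its normal.
\item $\alpha=0$, and the normal $c$ of the torque plane is not a principal axis.
\end{enumerate}
\end{enumerate}
\end{theorem}

For rigid bodies, the test for $d\leq2$ of \citet{GKS21} therefore decides flatness in general. The essential part of Theorem \ref{thm:main} is the following obstruction, which holds for the larger class \eqref{eq:bodyExt}.

\begin{theorem}\label{thm:obstruction}
If $0<\alpha<1$, then the system \eqref{eq:bodyExt} admits no parameterization, whatever $A$ and $\tau$ are. In particular, it is nowhere flat and nowhere linearizable by dynamic feedback.
\end{theorem}

We make no claim about the boundary cases $\alpha\in\{0,1\}$ when $A$ or $\tau$ is nonzero.

\subsection{Verification of the Conditions}
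No eigenvalues have to be computed. The proof of Lemma \ref{lem:algebra} shows that
\begin{align}\label{eq:verify}
I_3=\frac{|Jc|^2}{c\cdot Jc}\,,\qquad I_1I_2=\frac{\det J}{c\cdot Jc}\,,\qquad\alpha^2=\frac{(\tr J-I_3)^2-4I_1I_2}{I_3^2}\,.
\end{align}
Geometrically, $\alpha=0$ means that $T$ intersects the ellipsoid $v\cdot J^{-1}v=1$ in a circle. A body with three distinct principal moments has exactly two such planes, and both satisfy condition B. They also occur in the case of the heavy top found by \citet{Hess90}, where they contain the torque of gravity. For a body with two equal principal moments, every such plane is a principal plane, so condition B never holds.

\subsection{Computation of Flat Outputs}
In the body frame of Lemma \ref{lem:algebra}, introduce Euler angles by $R=E(\psi)\exp(\vartheta\hat e_1)E(\theta)$. Flat outputs with $d\leq2$ are then given by
\begin{align}
y&=(\psi,\ \vartheta)&&\text{under condition A,}\label{eq:outputA}\\
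y&=(\psi,\ \ln|\omega_2|-k\theta)&&\text{under condition B.}\label{eq:outputB}
\end{align}
For torques about principal axes, \eqref{eq:outputA} is the flat output known from \citet{MMR97}. The corresponding parameterizations and their singularities are derived in Section \ref{se:proofMain}.

\section{Examples}\label{se:examples}
\subsection{Satellite with Torques about Principal Axes}
For \eqref{eq:satellite}, we have $\alpha=|a|$, and $c$ is a principal axis. By Theorem \ref{thm:main}, this system is flat if and only if $a=\pm1$. For $0<|a|<1$ it is not linearizable by any dynamic feedback, although it is orbitally flat \citep{Rouchon92,MMR97}. The change of the time scale in that construction can therefore not be avoided.

\subsection{Asymmetric Body with a Tilted Torque}
Let $J=\mathrm{diag}(3,4,6)$, $b_1=(\cos\delta,0,\sin\delta)$ and $b_2=e_2$. Then $I_1=6/(1+\cos^2\delta)$ and $I_2=4$, so
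\begin{align*}
\alpha=\frac{2|\cos2\delta|}{3(1+3\cos^2\delta)}<1\,.
\end{align*}
The system is flat if and only if $\cos2\delta=0$. For $\delta=\pi/4$, the unactuated momentum $w=3\omega_1-6\omega_3$ satisfies $\dot w=\frac13\omega_2w$. After a rotation of the body frame, this is the equation of Lemma \ref{lem:algebra}(b) with $k=\frac13$.

\subsection{Orbiting Gyrostat and Heavy Top}
A rotor with constant relative momentum $p$ contributes the torque $p\times\omega$. Like viscous damping, it is of the form $A\omega$. On a prescribed orbit with the radial unit vector $e(t)$, the gravity gradient torque is a time-dependent multiple of $R^\top e(t)\times JR^\top e(t)$. The torque of uniform gravity on a body with a fixed point is linear in $R$. All these effects are covered by \eqref{eq:bodyExt}. By Theorem \ref{thm:obstruction}, no combination of them makes a body with $0<\alpha<1$ flat.

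\section{Proof of Theorem \ref{thm:obstruction}}\label{se:proofObstruction}
Assume that a parameterization exists, and apply Lemma \ref{lem:branch}. Set
\begin{align*}
\kappa=1+a\,.
\end{align*}
Since $0<|a|<1$, the number $\kappa$ is positive and not an integer. We first determine how the state depends on the highest derivatives $y_r$, and then show that this dependence is incompatible with \eqref{eq:normalForm}.

\subsection*{Dependence on the Highest Derivatives}
Let $\Omega$ be the angular velocity of $R_0$. By \eqref{eq:order}, it has order at most $r$ and is affine in $y_r$. In \eqref{eq:normalForm}, we have $\omega_3=\dot\theta+\Omega_3$, and $N$ and $S$ have order at most $r$. Differentiating \eqref{eq:normalForm} with respect to $y_{r+1}$ thus gives
\begin{align}\label{eq:top}
\D_r\omega_2=N\,\D_r\theta\,.
\end{align}
Applying $\D_r$ once more yields $\D_rN\wedge\D_r\theta=0$. By \eqref{eq:top}, this reduces to $a\,\D_r\omega_1\wedge\D_r\theta=0$. Because $a\neq0$, the form $\D_r\omega_1$ is a multiple of $\D_r\theta$ as well. For $\zeta=\Omega_1+\I\Omega_2=\E^{\I\theta}(\omega_1+\I\omega_2)$, we therefore have
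\begin{align}\label{eq:dzeta}
\D_r\zeta=\chi\,\D_r\theta\,,\qquad\Ima(\E^{-\I\theta}\chi)=\omega_1+N=\kappa\omega_1+k\omega_2+l=:\Lambda
\end{align}
with a complex-valued function $\chi$. The parameterization is a submersion and $\kappa\neq0$, so $\Lambda$ is not identically zero. We shrink the domain such that $\Lambda$, and hence $\chi$, vanishes nowhere.

The coefficients $\zeta_j=\partial_{y^j_r}\zeta$ have order at most $r-1$. By \eqref{eq:dzeta}, they are real multiples of $\chi$, and not all of them vanish. After renumbering and shrinking, we may assume $\zeta_1\neq0$. Let $\beta$ be an argument of $\zeta_1$, and set
\begin{align*}
R_1=R_0E(\beta)\,,\qquad\phi=\theta-\beta\,.
\end{align*}
Then $R=R_1E(\phi)$, the matrix $R_1$ has order at most $r-1$, and $\D_r\phi=\D_r\theta$. Denote the angular velocity of $R_1$ by $(s,h,\gamma)$, so that $s+\I h=\E^{-\I\beta}\zeta$. All $\E^{-\I\beta}\zeta_j$ are real. Consequently,
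\begin{itemize}
\item $h$ has order at most $r-1$,
\item $s$ and $\gamma$ have order at most $r$ and are affine in $y_r$,
\item $\partial_{y^1_r}s\neq0$ and $\partial_{y^1_r}\phi\neq0$.
\end{itemize}
By \eqref{eq:kinematics},
\begin{align}\label{eq:omega}
\omega_1=s\cos\phi+h\sin\phi\,,\qquad\omega_2=h\cos\phi-s\sin\phi\,,\qquad\omega_3=\dot\phi+\gamma\,.
\end{align}
Inserting this into \eqref{eq:top} gives $\sin\phi\,\D_rs+\Lambda\,\D_r\phi=0$, i.e.
\begin{align}\label{eq:ode}
\sin\phi\,\D_rs+\big((\kappa\cos\phi-k\sin\phi)s+(\kappa\sin\phi+k\cos\phi)h+l\big)\,\D_r\phi=0\,.
\end{align}
Since $\Lambda\,\D_r\phi\neq0$, we have $\sin\phi\neq0$. By adding a multiple of $\pi$ to $\beta$, we arrange that $0<\phi<\pi$.

Equation \eqref{eq:ode} is a linear differential equation for $s$ as a function of $\phi$. To integrate it, define on $(0,\pi)$ the functions
\begin{align}\label{eq:functions}
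\begin{aligned}
\rho(\phi)&=\E^{-k\phi}(\sin\phi)^{\kappa-1}\,,&\qquad G_1(\phi)&=\int_0^\phi(\kappa\sin\sigma+k\cos\sigma)\rho(\sigma)\,\D\sigma\,,\\
\mu(\phi)&=\E^{k\phi}(\sin\phi)^{-\kappa}\,,&G_2(\phi)&=\int_0^\phi\rho(\sigma)\,\D\sigma\,.
\end{aligned}
\end{align}
The integrals converge because $\kappa>0$. After multiplication by $\rho$, equation \eqref{eq:ode} states that $\D_r(s/\mu+hG_1+lG_2)=0$. Hence there is a function $C$ of order at most $r-1$ with
\begin{align}\label{eq:s}
s=\mu(\phi)\big(C-hG_1(\phi)-lG_2(\phi)\big)\,.
\end{align}
By \eqref{eq:omega} and \eqref{eq:s}, the components $\omega_1$ and $\omega_2$ are fixed functions of $\phi$, $h$ and $C$. At a fixed time, their differentials are independent by Definition \ref{def:param}(b). We conclude:
\begin{align}\label{eq:notBoth}
\text{$h$ and $C$ cannot both be functions of $t$ alone.}
\end{align}

\subsection*{An Identity in the Angle}
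Regard $\omega_2$ as a function of $(\phi,h,C)$. Its partial derivatives are
\begin{align*}
\partial_\phi\omega_2=N\,,\qquad\partial_h\omega_2=\cos\phi+\mu G_1\sin\phi\,,\qquad\partial_C\omega_2=-\mu\sin\phi\,.
\end{align*}
When we insert these and $\omega_3=\dot\phi+\gamma$ into \eqref{eq:normalForm}, the terms containing $\dot\phi$ cancel, and we obtain
\begin{align}\label{eq:identity0}
\dot h\,(\cos\phi+\mu G_1\sin\phi)-\dot C\mu\sin\phi=\gamma N+S\,.
\end{align}

Now fix an arbitrary point of the domain and vary only the coordinate $y^1_r$. Along this line, $t$, $R_1$, $h$ and $C$ are constant, while $\phi$ runs through an interval. The functions $\dot h$, $\dot C$ and $\gamma$ are affine in $y^1_r$, and $s$ is affine and nonconstant in $y^1_r$. Hence, along the line,
\begin{align*}
\dot h=h_0+h_1s\,,\qquad\dot C=C_0+C_1s\,,\qquad\gamma=\gamma_0+\gamma_1s
\end{align*}
with real numbers $h_0,h_1,C_0,C_1,\gamma_0,\gamma_1$ which depend on the line. Moreover, $S_0(t,R_1E(\phi))$ is a trigonometric polynomial in $\phi$, which we denote by $S_0(\phi)$. Through \eqref{eq:omega}, the terms $N$ and $S$ become polynomials $N(s,\phi)$ and $S(s,\phi)$ in $s$, whose coefficients are trigonometric polynomials. With \eqref{eq:s}, equation \eqref{eq:identity0} is thus a polynomial relation between $G_1$, $G_2$ and $\mu$ on an interval. Such relations are controlled by the following lemma, proven in Appendix \ref{ap:lemmas}.

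\begin{lemma}\label{lem:monodromy}
Let $\kappa>0$ be no integer, let $k\in\R$, and set $\varepsilon=\E^{2\pi\I\kappa}\neq1$. Let $\Phi(\phi;X_1,X_2,M)$ be a polynomial in $X_1,X_2,M$ whose coefficients are entire functions of $\phi$. Assume that $\Phi(\phi;G_1(\phi),G_2(\phi),\mu(\phi))=0$ on an open subinterval of $(0,\pi)$. Then
\begin{align*}
\Phi(\phi;X_1,X_2,\varepsilon^j\mu(\phi))=0
\end{align*}
for all $\phi\in(0,\pi)$, all $X_1,X_2\in\C$ and all $j\in\Z$.
\end{lemma}

Consequently, the identity
\begin{align}\label{eq:identity}
\begin{aligned}
(h_0+h_1s)(\cos\phi+MX_1\sin\phi)-(C_0+C_1s)M\sin\phi&=(\gamma_0+\gamma_1s)N(s,\phi)+S(s,\phi)\,,\\
s&=M(C-hX_1-lX_2)
\end{aligned}
\end{align}
holds for all $\phi\in(0,\pi)$, all $X_1,X_2\in\C$ and each of the values $M=\varepsilon^j\mu(\phi)$. There are at least two such values, and all are nonzero.

\subsection*{Evaluation of the Identity}
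After shrinking the domain, $h$ vanishes either nowhere or identically. We distinguish three cases. Since the line was drawn through an arbitrary point, whatever we derive for $\dot h$, $\dot C$ and $\gamma$ holds on the whole domain.

\paragraph*{The case $l\neq0$.}
For each $M$, we can prescribe $s$ and $X_1$ independently by choosing $X_2$. At fixed $s$, the coefficient of $X_1$ in \eqref{eq:identity} yields $h_0+h_1s=0$. Comparing two values of $M$ at the same $s$ then yields $C_0+C_1s=0$. Hence $\dot h=\dot C=0$, which contradicts \eqref{eq:notBoth}.

\paragraph*{The case $l=0$, $h\neq0$.}
For each $M$, we can prescribe $s$ by choosing $X_1=(C-s/M)/h$. With $\omega_2=h\cos\phi-s\sin\phi$, the identity becomes
\begin{align*}
\frac{h_0+h_1s}{h}\,\omega_2+\Big(\frac{h_0+h_1s}{h}\,C-(C_0+C_1s)\Big)M\sin\phi=(\gamma_0+\gamma_1s)N(s,\phi)+S(s,\phi)\,.
\end{align*}
Comparing two values of $M$ at the same $s$ shows that the large bracket vanishes. This means $\dot hC-h\dot C=0$, so $C/h$ is constant.

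What remains is an identity between polynomials in $s$. By analyticity, it holds for all $\phi\in\R$. Its coefficient of $s^2$ reads
\begin{align*}
-\frac{h_1}{h}\sin\phi=\gamma_1(a\cos\phi-k\sin\phi)+S_2(\cos\phi,-\sin\phi)\,.
\end{align*}
Under $\phi\mapsto\phi+\pi$, the last term is unchanged while the others change sign. Hence $S_2=0$, and then $\gamma_1=h_1=0$ because $a\neq0$. With $S_1=\lambda_1\omega_1+\lambda_2\omega_2$, the coefficient of $s$ now reads
\begin{align*}
-\frac{h_0}{h}\sin\phi=\gamma_0(a\cos\phi-k\sin\phi)+\lambda_1\cos\phi-\lambda_2\sin\phi\,.
\end{align*}
It gives $\gamma_0=-\lambda_1/a$ and $h_0=\lambda h$, where $\lambda=\lambda_2-k\lambda_1/a$ is a constant of the system. Thus $\dot h=\lambda h$, so $\E^{-\lambda t}h$ is constant. Both $h$ and $C$ are therefore functions of $t$ alone, which contradicts \eqref{eq:notBoth}.

\paragraph*{The case $l=0$, $h\equiv0$.}
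Here $h_0=h_1=0$ and $s=CM$. We have $C\neq0$, since $s$ is not constant along the line. The identity \eqref{eq:identity} takes the form
\begin{align}\label{eq:caseC}
B_2(\phi)s^2+B_1(\phi)s+S_0(\phi)=0\qquad\text{for }s=\varepsilon^jC\mu(\phi)\,,\ j\in\Z\,,
\end{align}
where
\begin{align*}
B_2(\phi)&=\gamma_1(a\cos\phi-k\sin\phi)+S_2(\cos\phi,-\sin\phi)+(C_1/C)\sin\phi\,,\\
B_1(\phi)&=\gamma_0(a\cos\phi-k\sin\phi)+S_1(\cos\phi,-\sin\phi)+(C_0/C)\sin\phi\,.
\end{align*}
If $\varepsilon\neq-1$, the polynomial in \eqref{eq:caseC} has three distinct roots, so all its coefficients vanish. If $\varepsilon=-1$, it has the roots $\pm C\mu$. In either case,
\begin{align*}
B_1=0\,,\qquad B_2C^2\mu^2=-S_0\qquad\text{on }(0,\pi)\,.
\end{align*}
The function $S_0$ is bounded, whereas $\mu$ tends to infinity at $0$ and at $\pi$. Hence $B_2(0)=B_2(\pi)=0$. This means $\pm a\gamma_1+S_2(1,0)=0$, and so $\gamma_1=0$. From $B_1(0)=0$ we get $\gamma_0=-S_1(1,0)/a$. Therefore, $\gamma$ is constant on the whole domain.

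Consider the unit vector $n=R_1e_1$. Since $R_1$ has the angular velocity $(s,0,\gamma)$, we have $\dot n=\gamma R_1e_2$, so $|\dot n|^2$ is constant. Suppose that $n$ depends on some variable $y^j_q$, and take $q$ maximal. By \eqref{eq:order}, $|\dot n|^2$ is then a quadratic polynomial in $y^j_{q+1}$ with the leading coefficient $|\partial_{y^j_q}n|^2\not\equiv0$, which is impossible. Hence $n$ is a function of $t$ alone. But $Re_3=R_1e_3$ is orthogonal to $n$. At a fixed time, $Re_3$ is thus confined to a great circle, which contradicts Definition \ref{def:param}(b).

All three cases are impossible, so no parameterization exists.\qed

\begin{remark}
Neither the order $r$ nor the number $m$ of arbitrary functions enters \eqref{eq:identity}. The argument stops where the two flat families occur. For $\dot\omega_2=-\omega_1\omega_3$, the function $\Lambda$ vanishes identically. For $\alpha=0$, the quadratic condition \eqref{eq:quadratic} is void.
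\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{se:proofMain}
By Section \ref{se:preliminaries}, item \ref{it:d2} implies items \ref{it:dfl} and \ref{it:flat}, and each of these implies item \ref{it:param}. It remains to show that item \ref{it:cond} is necessary for item \ref{it:param} and sufficient for item \ref{it:d2}.

\subsection*{Necessity}
Assume that a parameterization exists. By Lemma \ref{lem:algebra} and Theorem \ref{thm:obstruction}, we have $\alpha\in\{0,1\}$. If $\alpha=0$ and $c$ is a principal axis, then Lemma \ref{lem:algebra}(b) gives $\dot\omega_2=0$. The component $\omega_2$ of the parameterization is then constant, which contradicts Definition \ref{def:param}(b). Hence condition A or condition B holds.

\subsection*{Sufficiency}
We use the body frame of Lemma \ref{lem:algebra} and the Euler angles $R=E(\psi)\exp(\vartheta\hat e_1)E(\theta)$ with $0<\vartheta<\pi$. By \eqref{eq:kinematics},
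\begin{align}\label{eq:euler}
\omega_1+\I\omega_2=\E^{-\I\theta}\zeta\,,\qquad\zeta=\dot\vartheta+\I\dot\psi\sin\vartheta\,,\qquad\omega_3=\dot\theta+\dot\psi\cos\vartheta\,.
\end{align}

\paragraph*{Condition A.}
Let $y=(\psi,\vartheta)$. The quantity $Z=\dot\zeta+\I\zeta\dot\psi\cos\vartheta$ is a function of $y,\dot y,\ddot y$. From \eqref{eq:euler} and $\dot\omega_2=-\omega_1\omega_3$ we obtain
\begin{align*}
\E^{-\I\theta}Z=(\dot\omega_1-\omega_2\omega_3)+\I(\dot\omega_2+\omega_1\omega_3)=\dot\omega_1-\omega_2\omega_3\in\R\,.
\end{align*}
Since $e_1\in P$, the derivative $\dot\omega_1$ can be assigned by the inputs, so $\dot\omega_1\neq\omega_2\omega_3$ holds generically. At such points, $\theta=\arg Z$ modulo $\pi$. Hence $\theta$ is locally a function of $y,\dot y,\ddot y$.

\paragraph*{Condition B.}
Let $\omega_2\neq0$ and $y=(\psi,\ln|\omega_2|-k\theta)$. From $\dot\omega_2=k\omega_2\omega_3$ and \eqref{eq:euler} we obtain
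\begin{align*}
\dot y^2=k\dot y^1\cos\vartheta\,.
\end{align*}
Since $k\neq0$, this determines $\vartheta$ as a function of $\dot y$ wherever $\dot\psi\neq0$. Then $\zeta$ is a function of $\dot y,\ddot y$, and $\theta$ satisfies
\begin{align*}
\ln|\Ima(\E^{-\I\theta}\zeta)|-k\theta=y^2\,.
\end{align*}
The derivative of the left-hand side with respect to $\theta$ is $-(\omega_1+k\omega_2)/\omega_2$. Wherever $\omega_1+k\omega_2\neq0$, the implicit function theorem gives $\theta$ as a function of $y,\dot y,\ddot y$.

\medskip
In both cases, $R$ is a function of $y,\dot y,\ddot y$ near generic points. Hence $\omega$ is a function of the derivatives of $y$ up to order three. Since $b_1$ and $b_2$ are independent, \eqref{eq:body} gives $u$ as a function of the derivatives up to order four.

For every $q$, the $2q+8$ independent variables $(R,\omega,u,\ldots,u^{(q)})$ are thus functions of $y,\ldots,y^{(q+4)}$. A differential relation between $y^1$ and $y^2$ would leave at most $q+\mathrm{const}$ independent functions among the latter, which is impossible for large $q$. So $y^1$ and $y^2$ are differentially independent, and $y$ is a flat output with $d\leq4+4-6=2$.\qed

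\appendix
\section{Proofs of Lemmas}\label{ap:lemmas}
\subsection{Proof of Lemma \ref{lem:algebra}}
Let $g_1,g_2\in T$ be orthonormal eigenvectors of the restriction of $v\cdot J^{-1}v$ to $T$, with the eigenvalues $1/I_1$, $1/I_2$ and with $g_1\times g_2=c$. Then
\begin{align*}
f_i:=I_iJ^{-1}g_i=g_i+p_ic\,,\qquad i=1,2\,,
\end{align*}
with real numbers $p_1,p_2$, and $P=\Span{f_1,f_2}$. The vectors $Jc$ and $w=f_1\times f_2=c-p_1g_1-p_2g_2$ are both orthogonal to $P$. Hence $Jc=J_cw$ with $J_c=c\cdot Jc>0$. In particular, $c$ is an eigenvector of $J$ if and only if $p_1=p_2=0$.

From $Jg_i=I_ig_i-p_iJ_cw$ we get $g_i\cdot Jg_i=I_i+J_cp_i^2$. Thus $\tr J=I_1+I_2+J_c|w|^2$, i.e.
\begin{align*}
I_3=J_c|w|^2=|Jc|^2/J_c>0\,.
\end{align*}
The basis $(f_1,f_2,c)$ has determinant one and is mapped by $J$ to $(I_1g_1,I_2g_2,J_cw)$, so $\det J=I_1I_2J_c$. This proves \eqref{eq:verify}.

We have $\nu=w/|w|$ and $J^{-1}\nu=c/(J_c|w|)$. For $\omega=x_1f_1+x_2f_2+x_3c$, the components of $\omega$ along $g_i$ are $x_i$, those of $J\omega$ are $I_ix_i-J_cp_ix_3$, and $\nu\cdot\omega=x_3/|w|$. Therefore,
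\begin{align}\label{eq:Q}
Q(\omega)=\frac{c\cdot(J\omega\times\omega)}{J_c|w|}=\frac{I_1-I_2}{J_c|w|}\,x_1x_2+(p_2x_1-p_1x_2)\,(\nu\cdot\omega)\,.
\end{align}
The Gram determinant of $f_1,f_2$ is $|w|^2$. In an orthonormal basis, the determinant of $Q|_P$ is thus $-(I_1-I_2)^2/(4J_c^2|w|^4)=-\alpha^2/4$.

We have $1/I_i=g_i\cdot J^{-1}g_i\geq1/J_{\max}$, with equality if and only if $Jg_i=J_{\max}g_i$. Together with \eqref{eq:triangle}, this gives
\begin{align*}
\max(I_1,I_2)\leq J_{\max}\leq\tfrac12(I_1+I_2+I_3)\,,
\end{align*}
and hence $\alpha\leq1$. We have $\alpha=1$ if and only if both inequalities are equalities, i.e.\ if and only if the body is planar and $T$ contains its normal.

(a) The normal of the body is an eigenvector of $J$ and lies in $T$, so it also lies in $P$. Choose it as $e_1$, and choose $e_2=\nu$. In this frame, $J_{12}=J_{13}=0$ and $J_{11}=J_{22}+J_{33}$. The second and third components of $J\omega\times\omega$ are therefore
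\begin{align*}
\omega_1(J_{23}\omega_2-J_{22}\omega_3)\qquad\text{and}\qquad\omega_1(J_{33}\omega_2-J_{23}\omega_3)\,.
\end{align*}
They coincide with the corresponding components of $J(0,-\omega_1\omega_3,\omega_1\omega_2)^\top$. Since $J$ is block diagonal, $Q(\omega)=-\omega_1\omega_3$.

(b) If $I_1=I_2$, any positively oriented orthonormal basis $g_1,g_2$ of $T$ can be used, and we choose it such that $p_2=0$. Then $g_2=f_2\in P$ and $x_2=g_2\cdot\omega$. With $e_3=g_2$ and $e_2=\nu$, formula \eqref{eq:Q} reads $Q(\omega)=k\omega_2\omega_3$, where $k=-p_1$.\qed

\subsection{Proof of Lemma \ref{lem:branch}}
Let $r$ be the smallest integer such that $R$ and $\nu\cdot\omega$ have order at most $r$. By Definition \ref{def:param}(b), we have $r\geq0$. Define vectors $\xi_j$ by $\partial_{y^j_r}R=R\hat\xi_j$. From $\dot R=R\hat\omega$ and \eqref{eq:order}, it follows that
\begin{align*}
\omega=\omega^0+\sum_{j=1}^m\xi_jy^j_{r+1}\,,
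\end{align*}
where $\omega^0$ and the $\xi_j$ have order at most $r$. Since $\nu\cdot\omega$ has order at most $r$, all $\xi_j$ lie in $P$. The unactuated equation is
\begin{align}\label{eq:unactuatedExt}
\nu\cdot\dot\omega=Q(\omega)+\nu\cdot J^{-1}(A\omega+\tau(t,R))\,.
\end{align}

Suppose that all $\xi_j$ vanish identically. Then $R$ has order at most $r-1$, and the right-hand side of \eqref{eq:unactuatedExt} has order at most $r$. By \eqref{eq:order}, $\nu\cdot\omega$ has order at most $r-1$ as well, which contradicts the choice of $r$. We can therefore shrink the domain such that one of the $\xi_j$ vanishes nowhere.

The left-hand side of \eqref{eq:unactuatedExt} is affine in $y_{r+1}$. The part of the right-hand side which is quadratic in $y_{r+1}$ is $Q(\sum_j\xi_jy^j_{r+1})$. Hence $Q$ vanishes on $\Span{\xi_1,\ldots,\xi_m}\subset P$. Since $\alpha>0$, this span is one of the two lines given by \eqref{eq:quadratic}. By continuity, it is the same line on the whole domain.

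Choose the body frame such that $e_3$ spans this line, $e_2=\nu$ and $e_1=e_2\times e_3$. Then $Q(e_3)=0$, so
\begin{align*}
Q(\omega)=\omega_3(a\omega_1+k\omega_2)+S_2(\omega_1,\omega_2)\,.
\end{align*}
The restriction of this form to $P=\{\omega_2=0\}$ has the determinant $-a^2/4$, and Lemma \ref{lem:algebra} gives $|a|=\alpha$. Writing $\nu\cdot J^{-1}A\omega=l\omega_3+S_1(\omega_1,\omega_2)$ and $S_0=\nu\cdot J^{-1}\tau$, we obtain (a).

All $\xi_j$ are multiples of $e_3$. Hence $\omega_1$ and $\omega_2$ have order at most $r$. Moreover, $\partial_{y^j_r}(Re_3)=R(\xi_j\times e_3)=0$, so $Re_3$ has order at most $r-1$. Locally, we choose $R_0\in\SO$ as a smooth function of $Re_3$ such that $R_0e_3=Re_3$. Then $R=R_0E(\theta)$ with a function $\theta$ of order at most $r$, and $\xi_j=(\partial_{y^j_r}\theta)e_3$. Thus $\D_r\theta$ vanishes nowhere, which proves (b).\qed

\subsection{Proof of Lemma \ref{lem:monodromy}}
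By analyticity, the assumed relation holds on all of $(0,\pi)$. The functions $\rho$, $\mu=1/(\rho\sin\phi)$ and $G=(G_1,G_2)$ can be continued analytically along every path in $\C\setminus\pi\Z$, and the relation is preserved by such continuations.

First continue these functions to the upper half plane. Near a point $j\pi$, the function $\rho$ is $(\phi-j\pi)^{\kappa-1}$ times a holomorphic function. Since $\kappa>0$, the vector $G$ has a finite limit $K^j\in\C^2$ at $j\pi$, and $G-K^j$ is $(\phi-j\pi)^\kappa$ times a holomorphic vector. We have $K^0=0$.

Let $\Gamma_j$ be the loop which starts at $\pi/2$, approaches $j\pi$ through the upper half plane, encircles it once counterclockwise, and returns the same way. Continuation along $\Gamma_j$ acts by
\begin{align*}
(G,\mu)\mapsto\big(K^j+\varepsilon(G-K^j),\ \varepsilon^{-1}\mu\big)\,.
\end{align*}
Continuation along $\Gamma_j$, followed by continuation along $\Gamma_0^{-1}$, therefore acts by
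\begin{align}\label{eq:translation}
(G,\mu)\mapsto\big(G+(1-\varepsilon)K^j,\ \mu\big)\,.
\end{align}

We claim that $K^1$ and $K^2$ are linearly independent. Write $K^1=(L_1,L_2)$. Clearly $L_2=\int_0^\pi\rho\,\D\sigma>0$. An integration by parts gives
\begin{align*}
L_1=\int_0^\pi(\kappa\sin\sigma+k\cos\sigma)\,\E^{-k\sigma}(\sin\sigma)^{\kappa-1}\,\D\sigma=\Big(\kappa+\frac{k^2}{\kappa}\Big)\int_0^\pi\E^{-k\sigma}(\sin\sigma)^\kappa\,\D\sigma>0\,.
\end{align*}
In the upper half plane, we have $\rho(\phi+\pi)=\eta\rho(\phi)$ with a constant $\eta\neq0$, while $\kappa\sin\phi+k\cos\phi$ changes its sign under this shift. Hence $K^2-K^1=\eta(-L_1,L_2)$, and $\det(K^1,K^2)=2\eta L_1L_2\neq0$.

By iterating \eqref{eq:translation}, we find
\begin{align*}
\Phi\big(\phi;\,G(\phi)+(1-\varepsilon)(n_1K^1+n_2K^2),\,\mu(\phi)\big)=0
\end{align*}
for all $n_1,n_2\in\Z$ and all $\phi\in(0,\pi)$. For fixed $\phi$, the left-hand side is a polynomial in $(n_1,n_2)$, so it vanishes for all $(n_1,n_2)\in\C^2$. Since $\varepsilon\neq1$ and $K^1,K^2$ are independent, it follows that $\Phi(\phi;X_1,X_2,\mu(\phi))=0$ for all $X_1,X_2\in\C$. Finally, fix $X_1,X_2$ and continue this identity along $\Gamma_0^{-j}$. This replaces $\mu$ by $\varepsilon^j\mu$ and completes the proof.\qed

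\end{document}
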